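# A short proof of the Havlicek–Zanella characterization of linear sets of pseudoregulus type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scattered linear set of rank $t$ in $\mathrm{PG}(1,q^t)$, together with a subspace defining it, determines two families of subspaces of $\mathrm{PG}(2t-1,q)$. Havlicek and Zanella proved, for $t\ge3$, that the two families are projectively equivalent if and only if the linear set is of pseudoregulus type. We give a short self-contained proof. The main implication reduces to a one-line commutator identity and the diagonalization of a $2\times2$ matrix. The proof works for every $q$ and every $t\ge2$, and it needs only five members of the second family.

## 1. Introduction

Let $q$ be a prime power and $t\ge2$. Put
$$K=\mathbb F_{q^t},\qquad V=K^2,\qquad G=\operatorname{Gal}(K/\mathbb F_q),\qquad \theta=1+q+\dots+q^{t-1}.$$
We identify the subspaces of $\mathrm{PG}(2t-1,q)$ with the $\mathbb F_q$-subspaces of $V$. Its projectivities are induced by the $\mathbb F_q$-linear bijections of $V$. The points of $\mathrm{PG}(1,q^t)$ form the spread $\mathcal D=\{Kv:0\ne v\in V\}$. A *Desarguesian spread* is the image of $\mathcal D$ under an $\mathbb F_q$-linear bijection of $V$.

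An $\mathbb F_q$-subspace $U\subset V$ of dimension $t$ determines two families:
$$L_U=\{Ku:0\ne u\in U\},\qquad L'_U=\{hU:h\in K^*\}.$$
In [HZ] they are called $\mathcal U(T')$ and $\mathcal U'(T')$, where $T'$ is the projective subspace given by $U$.

As a subset of $\mathrm{PG}(1,q^t)$, the family $L_U$ is a *linear set of rank $t$*. Both $U$ and $L_U$ are called *scattered* if $|L_U|=\theta$. This says that $K$-proportional nonzero vectors of $U$ are $\mathbb F_q$-proportional, or equivalently that
$$aU\cap bU=0\quad\text{whenever } a,b\in K \text{ are linearly independent over }\mathbb F_q. \tag{1}$$
The linear set is of *pseudoregulus type* [DD, LMPT] if it is $\mathrm{GL}_2(K)$-equivalent to
$$L_0=\{K(x,x^q):x\in K^*\}.$$
For $\tau\in G$, write $U_\tau=\{(x,x^\tau):x\in K\}$.

**Theorem.** *Let $t\ge2$, let $U\subset V$ be a scattered $\mathbb F_q$-subspace of dimension $t$, and fix $\omega$ with $K=\mathbb F_q[\omega]$. The following are equivalent.*

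- **(a)** *$L_U$ is of pseudoregulus type.*
- **(b)** *$gU=U_\tau$ for some $g\in\mathrm{GL}_2(K)$ and some generator $\tau$ of $G$.*
- **(c)** *Some projectivity of $\mathrm{PG}(2t-1,q)$ maps $L_U$ onto $L'_U$.*
- **(d)** *The five (not necessarily distinct) subspaces*
$$U,\quad \omega U,\quad (1+\omega)U,\quad \omega^2U,\quad \omega(1+\omega)U$$
*belong to a common Desarguesian spread.*

### Previous work

The equivalence (a)⇔(c) for $t\ge3$ is the main theorem of Havlicek and Zanella [HZ]. Theirs is the only earlier proof of (c)⇒(a) that I know. They conjugate the scalar maps of $V$ by the given projectivity, and we keep this idea. Most of their work goes into showing that the conjugated maps are $K$-linear. For this they use:

- an embedded product space from [LSZ] (Prop. 2.8);
- the reconstruction of one of its families from the other by means of reguli (Props. 3.2 and 3.3);
- a bound on intersections of chains in a projective line over a ring, whose application needs $t\ge3$ (Lemma 2.14 and Prop. 2.15);
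- the description of the stabilizer of a chain (Prop. 2.10), followed by the elimination of a field automorphism.

They finish with a three-case analysis of a cyclic subgroup of $\mathrm{PGL}_2(K)$ (Thm. 3.5, Step 4).

Later, Longobardi and Zanella [LZ, §3] diagonalized fields of $2\times2$ matrices over $K$. They also showed that a scattered subspace whose stabilizer in $\mathrm{GL}_2(K)$ has order $q^t-1$ is of pseudoregulus type. Our diagonalization step is an elementary form of these results. They take $K$-linearity as given, so they do not address the difficulty above.

The implication (b)⇒(c) is in [LSZ] and [HZ, Prop. 3.1]. To obtain (a)⇒(c) one also needs (a)⇒(b), because $L'_U$ depends on $U$ and not only on $L_U$. This step is implicit in [HZ], and it is known. For $q>2$ it is derived from the Carlitz–McConnel theorem in [CZ, proof of Thm. 2.3]. For $q=2$ it is Hou's solution of a problem of Payne [H]. For completeness we prove it for all $q$ using principal minors of the Dickson matrix. To the best of my knowledge this method goes back to [H], and it is developed in general by Pepe [P]. No novelty is claimed for this step.

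### What is new

The new ingredient is identity (4) below. It gives $K$-linearity at once and replaces all four items in the list above. Working with linear maps rather than projectivities then removes the case analysis. The proof also gives a stronger result, since hypothesis (c) is weakened to (d).

## 2. Proof of the theorem

We start with two observations.

First, every $g\in\mathrm{GL}_2(K)$ commutes with scalars, so $L_{gU}=gL_U$ and $L'_{gU}=gL'_U$. Scatteredness and conditions (a)–(d) are therefore unaffected by a change of $K$-basis of $V$.

Second, if $\tau\in G$ fixes $h\in K^*$, then $hU_\tau=U_\tau$. Hence, by (1),
$$\text{if } U_\tau \text{ is scattered, then } \tau \text{ generates } G. \tag{2}$$

We prove (c)⇒(d)⇒(b)⇒(a), and then (a)⇒(b)⇒(c).

### (c)⇒(d)

If $\varphi(L_U)=L'_U$, then every $hU$ with $h\in K^*$ belongs to $\varphi(\mathcal D)$.

### (d)⇒(b)

Let the spread in (d) be $\varphi(\mathcal D)$. Define an $\mathbb F_q$-linear map $A$ of $V$ by
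$$A(v)=\varphi\bigl(\omega\,\varphi^{-1}(v)\bigr).$$
Then
$$p(A)\,\varphi(v)=\varphi\bigl(p(\omega)v\bigr)\qquad\text{for all } p\in\mathbb F_q[X],\ v\in V. \tag{3}$$
In particular, $A$ maps each member of $\varphi(\mathcal D)$ into itself.

*The map $A$ is $K$-linear.* Let $W$ be $U$ or $\omega U$. By (d), $A$ preserves $W$, $\omega W$ and $(1+\omega)W$. For $w\in W$, additivity of $A$ gives
$$A(\omega w)-\omega A(w)\;=\;A\bigl((1+\omega)w\bigr)-(1+\omega)A(w). \tag{4}$$
The left side lies in $\omega W$ and the right side lies in $(1+\omega)W$. Since $\omega\notin\mathbb F_q$, these subspaces meet in $0$ by (1). So $A$ commutes with $\omega$ on $U$ and on $\omega U$. By (1) and a dimension count, $V=U\oplus\omega U$. Thus $A$ commutes with $\omega$ on $V$, and hence with all of $\mathbb F_q[\omega]=K$.

*Diagonalization.* By (3), $A$ is annihilated by the minimal polynomial of $\omega$ over $\mathbb F_q$. This polynomial is $\prod_{\sigma\in G}(X-\omega^\sigma)$, a product of distinct linear factors over $K$. So $V$ has a $K$-basis $e_1,e_2$ with
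$$Ae_1=\omega^\rho e_1,\qquad Ae_2=\omega^\sigma e_2\qquad\text{for some }\rho,\sigma\in G.$$
Write $U=\varphi(Kv)$ and $\varphi(v)=ae_1+be_2$. Applying (3) with $x=p(\omega)$ gives
$$U=\{p(A)\varphi(v):p\in\mathbb F_q[X]\}=\{x^\rho ae_1+x^\sigma be_2:x\in K\}.$$
Since $U$ spans $V$ over $K$, the vectors $ae_1,be_2$ form a $K$-basis. In this basis $U=U_\tau$ with $\tau=\rho^{-1}\sigma$. By (2), $\tau$ generates $G$.

### (b)⇒(a)

Let $N=\{y\in K:y^\theta=1\}$ be the group of elements of norm $1$. It has order $\theta$. If $\tau$ generates $G$, the homomorphism $x\mapsto x^\tau/x$ from $K^*$ to $N$ has kernel $\mathbb F_q^*$, so it is onto. This applies in particular to the generator $x\mapsto x^q$. Hence
$$L_{U_\tau}=\{K(1,y):y\in N\}=L_0. \tag{5}$$

### (a)⇒(b)

We may assume $L_U=L_0$. Since $K(0,1)\notin L_0$, the subspace $U$ is the graph of a nonzero $\mathbb F_q$-linear map $f\colon K\to K$. Like every such map, it has the form
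$$f(x)=\sum_{j=0}^{t-1}a_jx^{q^j},\qquad a_j\in K.$$
Let $D$ be its Dickson matrix, with entries $D_{ij}=a_{j-i}^{q^i}$ for $0\le i,j<t$, where subscripts of $a$ are read modulo $t$. For $I\subseteq\{0,\dots,t-1\}$, let $D_I$ be the principal submatrix indexed by $I$, with $\det D_\emptyset=1$.

Let $y\in N$. By (5), $f(x)=yx$ for some $x\ne0$. Raising this equation to the power $q^i$ gives
$$\sum_j D_{ij}\,x^{q^j}=y^{q^i}x^{q^i}\qquad(0\le i<t).$$
So $y$ is a root of
$$P(Y)=\det\bigl(\operatorname{diag}(Y,Y^q,\dots,Y^{q^{t-1}})-D\bigr)=\sum_I(-1)^{|I|}\det D_I\prod_{i\notin I}Y^{q^i}.$$
The polynomial $P$ is monic of degree $\theta=|N|$, so $P=Y^\theta-1$. Different sets $I$ give different powers of $Y$, by uniqueness of base-$q$ expansions. Therefore
$$\det D_I=0\qquad\text{whenever }0<|I|<t. \tag{6}$$

Draw an arc $i\to j$ whenever $D_{ij}\ne0$. Since $f\neq0$, every vertex has an outgoing arc, so there is a directed cycle (a loop counts as a cycle). Let $I$ be the vertex set of a shortest one. Any further arc with both ends in $I$ would close a shorter cycle. So $D_I$ has exactly one nonzero entry in each row and each column, and $\det D_I\ne0$. By (6), $D_I=D$.

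The first row $(a_0,\dots,a_{t-1})$ of $D$ thus has exactly one nonzero entry. That is, $f(x)=ax^\tau$ for some $a\in K^*$ and $\tau\in G$. The map $(x,y)\mapsto(x,y/a)$ takes $U$ to $U_\tau$, and $\tau$ generates $G$ by (2).

### (b)⇒(c)

We may assume $U=U_\tau$. The $\mathbb F_q$-linear bijection $\varphi(a,b)=(b,a^\tau)$ satisfies
$$\varphi\bigl(h\,(x,x^\tau)\bigr)=x^\tau\,(h,h^\tau)\qquad(h,x\in K). \tag{7}$$
Fixing $x\ne0$ and varying $h$ gives $\varphi\bigl(K(x,x^\tau)\bigr)=x^\tau U$. Hence $\varphi$ maps $L_U$ onto $L'_U$. ∎

## 3. Remarks

**The ring formulation.** The theorem is also stated in [HZ] for the projective line over $E=\operatorname{End}_{\mathbb F_q}(K)$. The standard map
$$T=E(\alpha,\beta)\longmapsto U=\{(x^\alpha,x^\beta):x\in K\}$$
is a bijection from $\mathrm{PG}(1,E)$ to the set of $t$-dimensional $\mathbb F_q$-subspaces of $V$. Under it, distant points correspond to complementary subspaces [B, Thm. 2.4]. Block matrices identify $\mathrm{GL}_2(E)$ with the group of $\mathbb F_q$-linear bijections of $V$. By their definitions, the sets $L_T$ and $L'_T$ of [HZ] become $L_U$ and $L'_U$. So (a)⇔(c) says that, for a scattered point $T$, the set $L_T$ is of pseudoregulus type if and only if $L_T^\varphi=L'_T$ for some projectivity $\varphi$ of $\mathrm{PG}(1,E)$.

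**Interchanging the families.** Fixing $h\neq0$ and varying $x$ in (7) gives $\varphi(hU)=K(h,h^\tau)$. So the projectivity in (c) can always be chosen to interchange $L_U$ and $L'_U$.

**Collineations.** In (c), "projectivity" may be replaced by "collineation". Indeed, every $\mathbb F_q$-semilinear bijection of $V$ has the form $\varphi\circ\gamma$, where $\varphi$ is $\mathbb F_q$-linear and $\gamma$ applies an automorphism of $K$ to both coordinates. Since $\gamma(\mathcal D)=\mathcal D$, condition (d) still follows.

## References

[B] A. Blunck, *Regular spreads and chain geometries*, Bull. Belg. Math. Soc. **6** (1999), 589–603.

[CZ] B. Csajbók and C. Zanella, *On scattered linear sets of pseudoregulus type in* $\mathrm{PG}(1,q^t)$, Finite Fields Appl. **41** (2016), 34–54; arXiv:1506.08875.

[DD] G. Donati and N. Durante, *Scattered linear sets generated by collineations between pencils of lines*, J. Algebraic Combin. **40** (2014), 1121–1134.

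[H] X.-D. Hou, *Solution to a problem of S. Payne*, Proc. Amer. Math. Soc. **132** (2004), 1–6.

[HZ] H. Havlicek and C. Zanella, *Linear sets in the projective line over the endomorphism ring of a finite field*, arXiv:1603.02232 (2016).

[LMPT] G. Lunardon, G. Marino, O. Polverino and R. Trombetti, *Maximum scattered linear sets of pseudoregulus type and the Segre variety* $\mathcal S_{n,n}$, J. Algebraic Combin. **39** (2014), 807–831.

[LSZ] M. Lavrauw, J. Sheekey and C. Zanella, *On embeddings of minimum dimension of* $\mathrm{PG}(n,q)\times\mathrm{PG}(n,q)$, Des. Codes Cryptogr. **74** (2015), 427–440.

[LZ] G. Longobardi and C. Zanella, *A standard form for scattered linearized polynomials and properties of the related translation planes*, arXiv:2205.15429 (2022).

[P] V. Pepe, *On subspaces defining linear sets of maximum rank*, arXiv:2403.01551 (2024).

Statement and section numbers for [CZ], [HZ] and [LZ] refer to the arXiv versions.
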